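# Exact nematic spirals and an intermediate phase in nematic-orbit-coupled spin-1 condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interacting phase diagram of an antiferromagnetic spin-1 condensate with nematic-orbit coupling, within Gross-Pitaevskii theory and without a variational ansatz. An identity between spin and orbital densities turns the energy into a sum of squares. It gives all easy-plane ground states, and the exact boundary of their region, at any interaction strength. In the double-well regime the ground state is a nematic spiral of uniform column density, not the double-period density wave proposed earlier. The easy-plane and easy-axis phases never touch: a phase with all three spin components always separates them. We bracket its upper boundary at any coupling and fix it to first order at weak coupling. Lastly, we obtain the full Bogoliubov spectrum of the easy-plane phases. It has exactly two phonons, and only the nematic one softens where the wells merge.

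---

Spin-1 condensates with antiferromagnetic interactions order as nematics, with a quadrupole tensor as order parameter [1,2]. Coupling their internal state to motion produces spatial textures. For Raman coupling these textures have been mapped with superpositions of a few plane waves [3–6], and they include a magnetized spin spiral of uniform density [4]. Raman schemes that involve spin tensors have also been proposed [7,8].

Lao, Raman and Sá de Melo [9] showed that a travelling quadratic Zeeman shift couples momentum to $F_z^2$ without Raman light. Two trap orbitals serve as a pseudospin, as in the superlattice experiment of Ref. [10]. Their phase diagram follows from the single-particle bands. It contains one easy-axis phase and two easy-plane phases, which meet at a triple point. For the double-well phase they placed both $m=\pm1$ components in the same superposition of the two wells, obtaining a density wave with four phonons.

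In this work we minimize the interacting energy of that model over all condensate wavefunctions. The single-well state of Ref. [9] turns out to be exact in a region that we determine. The double-well state is replaced by a spiral, and the triple point is removed. Proofs not given in the main text are in the Supplementary Material.

We use the drive wave number $k_T=2\pi/\lambda_T$ and the energy $E_T=\hbar^2k_T^2/2m$ as units. The field $\psi(x,y)$ has three spin and two orbital components, and Pauli matrices $\sigma_j$ act on the orbitals. After the substitution $(\psi_1,\psi_2)\to(e^{-ix/2}\psi_1,-e^{ix/2}\psi_2)$, the resonant rotating-frame Hamiltonian of Ref. [9] is

$$H_0=h+(q-\Omega\sigma_x)F_z^2,\qquad h=(p_x-\sigma_z/2)^2+p_y^2,\qquad \Omega>0. \tag{1}$$

We define the nonnegative operators

$$K_w=h-w\sigma_x-\varepsilon(w),\qquad \varepsilon(w)=\begin{cases}-w^2,&|w|\le 1/2,\\ 1/4-|w|,&|w|\ge 1/2.\end{cases} \tag{2}$$

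For $w>0$ the zero modes of $K_w$ are $e^{ikx}u_R$ and $e^{-ikx}u_L$. The real spinors $u_R$ and $u_L=\sigma_xu_R$ have pseudospin $(t,0,\pm s)$, where $t=\min(1,2w)$, $s=\sqrt{1-t^2}$ and $k=s/2$. The two modes coincide when $t=1$. The single-particle phase boundary of Ref. [9] is $q_c=-\varepsilon(\Omega)$.

Next, we include interactions, with $0<c_2<c_0$ as in $^{23}$Na. Let

$$n=\psi^\dagger\psi,\qquad S_j=\psi^\dagger\sigma_j\psi,\qquad \mathbf f=\psi^\dagger\mathbf F\psi,\qquad \mathbf M_j=\psi^\dagger\sigma_j\mathbf F\psi .$$

For the box trap of width $L_z$ used in Ref. [9], the interaction energy density in the rotating-wave approximation is

$$W=g\,(5n^2+2S_x^2+2S_y^2+S_z^2)+g'(5\mathbf f^2+2\mathbf M_x^2+2\mathbf M_y^2+\mathbf M_z^2), \tag{3}$$

with $g=c_0/8L_z$ and $g'=c_2/8L_z$. We minimize $E=\int(\psi^\dagger H_0\psi+W)$ at fixed mean areal density $\bar n=n_cL_z$.

The fields live in a periodic box, and $e(q)$ is the infimum of $E/N$ over all states and boxes. Our lower bounds hold in every box. Statements about exact minimizers refer to boxes that fit their wave vectors. All our trial states have zero magnetization, so the results hold with or without that constraint.

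The key observation is that every six-component spinor obeys

$$\sum_j\left(S_j^2+\mathbf M_j^2\right)=n^2+\mathbf f^2. \tag{4}$$

Using this to eliminate $\mathbf M_z^2$ gives

$$W=g_nn^2+g_x(S_x^2+S_y^2)+g_zS_z^2+g'(6\mathbf f^2+\mathbf M_x^2+\mathbf M_y^2). \tag{5}$$

The coefficients $g_n=5g+g'$, $g_x=2g-g'$ and $g_z=g-g'$ are all positive. We now set

$$\eta=4g_x\bar n=\tfrac12(2c_0-c_2)n_c,\qquad t=\min\Big(1,\frac{2\Omega}{1+\eta}\Big),\qquad w=\frac{\eta t}{2}. \tag{6}$$

With this choice the zero modes of $K_{\Omega-w}$ have transverse pseudospin $t$. From here on, $s$, $k$ and $u_{R,L}$ refer to these modes.

Write $A=(\psi_{+1},\psi_{-1})$ and $B=\psi_0$ for the $m=\pm1$ and $m=0$ parts of the field, with particle numbers $N_A$ and $N_B$. Completing the squares in $n$ and $S_x$ gives, for every $\psi$,

$$\begin{aligned}E-Ne_P={}&(q_P-q)N_B+\int\Big\{A^\dagger K_{\Omega-w}A+B^\dagger K_{-w}B+g_n(n-\bar n)^2\\&+g_x\big[(S_x-\bar nt)^2+S_y^2\big]+g_zS_z^2+g'(6\mathbf f^2+\mathbf M_x^2+\mathbf M_y^2)\Big\},\end{aligned} \tag{7}$$

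where $e_P=q+\varepsilon(\Omega-w)+\bar n(g_n-g_xt^2)$ and $q_P=\varepsilon(w)-\varepsilon(\Omega-w)$. The $m=0$ atoms feel an exchange-induced coupling $w$, by the mechanism described for mixtures in Ref. [11].

Every term in the integral is nonnegative, and all of them vanish for

$$\psi_{+1}=\sqrt{\bar n/2}\;e^{i\theta_++ikx}u_R,\qquad \psi_{-1}=\sqrt{\bar n/2}\;e^{i\theta_--ikx}u_L,\qquad \psi_0=0. \tag{8}$$

This leads to our first result.

**(i)** *At any interaction strength, the state (8) is a ground state if and only if $q\le q_P$. For $q<q_P$ there are no others, apart from the exchange of $m=+1$ and $m=-1$.*

For $\Omega<\Omega_c=(1+\eta)/2$ the two spin components occupy opposite wells, and we call this state the nematic spiral. For $\Omega\ge\Omega_c$ it is the single-well state of Ref. [9]. When $\eta\le1$ the boundary is

$$q_P=\begin{cases}\Omega^2\,\dfrac{1-\eta}{1+\eta},&\Omega\le\Omega_c,\\[2mm] \Omega-\dfrac{(1+\eta)^2}{4},&\Omega\ge\Omega_c.\end{cases} \tag{9}$$

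At large $q$ the ground state is the easy-axis nematic. All atoms are then at rest in $m=0$ and in one of the two orbitals, and $E/N=6g\bar n$. Let $q_A$ be the smallest $q$ for which $e(q)=6g\bar n$. We also write $\lambda=g\bar n=c_0n_c/8$ and $r=c_2/c_0$, and denote the values of $t,s$ at $\eta=0$ by $t_0,s_0$.

**(ii)** *At any interaction strength,*

$$q_A-q_P>\bar n(g_z+g_xt^2)>0,\qquad q_c+\lambda\nu_A\le q_A\le q_c+4\lambda, \tag{10}$$

*where $\nu_A=2[1+s_0-(5-s_0)r]$. For $q_P<q<q_A$, both $N_A$ and $N_B$ are finite fractions of $N$.*

There is therefore no direct transition between easy-plane and easy-axis order. The window between them is not just a coexistence region, since near $q_P$ every patchwork of easy-plane and easy-axis domains has higher energy than the ground state.

**(iii)** *For fixed $\Omega\ne1/2$ and $r\le1/5$, as $\lambda\to0$,*

$$q_A=q_c+\lambda\nu_A+O(\lambda^2). \tag{11}$$

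The $^{23}$Na parameters of Ref. [9] are $c_0n_c=0.168$ and $c_2n_c=6.74\times10^{-3}$. They give $\Omega_c=0.582$ in place of $1/2$, and Eqs. (9) and (10) give the following boundaries.

| $\Omega$ | single-particle $q_c$ | exact $q_P$ | bounds on $q_A$ |
|---|---|---|---|
| $1/4$ | 0.0625 | 0.045 | 0.133 to 0.147 |
| $1$ | 0.75 | 0.661 | 0.783 to 0.834 |

Under the conditions of (iii), we can also solve the intermediate phase for $\Omega>1/2$. Put $q=q_c+\lambda\nu$. As $\lambda\to0$, the fraction $\xi=N_A/N$ satisfies

$$\nu=\begin{cases}2(1-5r)-2(3-10r-16r^2)\,\xi,&0<\xi\le(1+4r)^{-1},\\ (4-2r)(1-2\xi),&(1+4r)^{-1}\le\xi<1.\end{cases} \tag{12}$$

On the second branch the $m=0$ atoms populate the two orbitals equally. On the first they spontaneously favor one, so the window contains a further transition.

Next, we discuss the excitations of the state (8), keeping both bands and all spin components. Let $[a,b]$ denote the $2\times2$ matrix $(a,b)^T(a,b)$, and define

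$$\Lambda=\begin{pmatrix}p^2&0\\0&p^2+\Delta\end{pmatrix},\qquad J=\begin{pmatrix}0&t\\t&2s\end{pmatrix},\qquad \Delta=\max(1,2\Omega-\eta),$$

$$V_1=4\bar n\big(g_n[1,0]+g_x[t,s]\big),\qquad V_2=4\bar ng_x[0,1],$$

$$V_3=4\bar n\big(6g'[1,0]+g'[t,s]+g_z[s,-t]\big),\qquad V_4=4\bar ng'[0,1].$$

Here $\mathbf p$ is measured from the condensate momenta. The squared energies $\omega^2$ of the four $m=\pm1$ branches are the eigenvalues of

$$\begin{pmatrix}\Lambda+V_4&p_xJ\\p_xJ&\Lambda+V_3\end{pmatrix}\begin{pmatrix}\Lambda+V_1&p_xJ\\p_xJ&\Lambda+V_2\end{pmatrix}. \tag{13}$$

Those of the two $m=0$ branches are the eigenvalues of

$$L\,\big[L+4g'\bar n(4+3t\sigma_x)\big],\qquad L=K_{-w}(\mathbf p)+q_P-q. \tag{14}$$

For $q<q_P$ exactly two branches are gapless, a density phonon and a nematic phonon. In the single-well phase their long-wavelength forms are

$$\begin{aligned}\omega_{\rm den}^2&=\tfrac72c_0n_c\Big[p_y^2+\Big(1-\frac1{2\Omega-c_0n_c/2}\Big)p_x^2\Big],\\ \omega_{\rm nem}^2&=\tfrac72c_2n_c\Big[p_y^2+\Big(1-\frac1{2\Omega-\eta}\Big)p_x^2\Big].\end{aligned} \tag{15}$$

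The first has the form known for Raman-coupled gases [12], where density sound along $x$ stops at the merging of the wells. Here only the nematic velocity vanishes at $\Omega_c$, while the density velocity stays finite.

The $m=0$ gap closes as $\sqrt{q_P-q}$. For $w<1/2$ it closes at the roton momenta $p_x=\pm\sqrt{1/4-w^2}$, which signals the onset of the intermediate phase.

Lastly, we describe these phases in real space. In the spiral, the column density is uniform and the column magnetization vanishes. The column quadrupole tensor is

$$Q_{xx}-Q_{yy}+2iQ_{xy}=\bar n\,t\,e^{-2ikx+i(\theta_--\theta_+)}. \tag{16}$$

Its in-plane axis turns by $\pi$ over the distance $\lambda_T/s$, with a spontaneously chosen handedness. The two orbitals carry opposite magnetizations $\pm\bar ns/2$. At fixed height the density retains only the ripple of period $\lambda_T$ imposed by the drive.

The double-period density wave of Ref. [9] exceeds the ground-state energy by at least

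$$\bar n\big[g(2+\tfrac32t_0^2)-g's_0^2\big]>0 \tag{17}$$

per particle, so it is never a ground state. The excess is at least $0.049E_T$ for the double-well example of that paper. A spontaneous nematic wave does occur in the intermediate phase of Eq. (12), where $Q_{xz}+iQ_{yz}$ oscillates with period $2\lambda_T$.

In conclusion, we have found the exact easy-plane ground states of nematic-orbit-coupled condensates, together with their phase boundary and excitation spectrum. We have also shown that a three-component phase always separates them from the easy-axis nematic. These results concern the two-orbital mean-field model. Two questions remain open within it. Beyond weak coupling, $q_A$ is only bracketed by Eq. (10). For $\Omega<1/2$ and $c_2>0$, the weakly interacting intermediate phase is reduced below to a problem in six complex amplitudes, whose minimizers we have not classified.

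---

## Supplementary Material

We first derive Eqs. (3) and (4). Second, we prove results (i) and (ii). Third, we reduce the weakly interacting problem to a finite one and prove result (iii). Lastly, we derive the spectra and the energy of the density wave.

### Interaction energy and the spin-orbital identity

The three-dimensional field is $\varphi_1(z)\psi_1+e^{-i\omega_{12}\tau}\varphi_2(z)\psi_2$, where $\tau$ is time. For the box, $\int\varphi_1^4=\int\varphi_2^4=3/2L_z$ and $\int\varphi_1^2\varphi_2^2=1/L_z$.

For a Hermitian spin matrix $O$, put $O_{ij}=\psi_i^\dagger O\psi_j$. The square of its density, averaged over time and integrated over $z$, is

$$\frac1{L_z}\Big[\tfrac32(O_{11}^2+O_{22}^2)+2O_{11}O_{22}+2|O_{12}|^2\Big]=\frac1{4L_z}\sum_\mu G_\mu(\psi^\dagger\sigma_\mu O\psi)^2 .$$

Here $\mu=0,x,y,z$, with $\sigma_0=1$ and $G=(5,2,2,1)$. Taking $O=1$ with weight $c_0/2$ and $O=F_i$ with weight $c_2/2$ gives Eq. (3). The expression is invariant under the substitution preceding Eq. (1).

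To prove Eq. (4), use Cartesian spin components, $(F_i)_{ab}=-i\epsilon_{iab}$, and let $\rho=\psi_1\psi_1^\dagger+\psi_2\psi_2^\dagger$. Completeness of the Pauli matrices gives $\sum_\mu(\psi^\dagger\sigma_\mu O\psi)^2=2\,{\rm tr}(\rho O\rho O)$. Hence

$$n^2+\sum_jS_j^2=2\,{\rm tr}\rho^2,\qquad \mathbf f^2+\sum_j\mathbf M_j^2=2n^2-2\,{\rm tr}(\rho\rho^T).$$

Moreover, ${\rm tr}\rho^2-{\rm tr}(\rho\rho^T)=2\sum_{ab}({\rm Im}\,\rho_{ab})^2=\mathbf f^2$. Adding the two displayed equations gives Eq. (4).

### Easy-plane phases: uniqueness and exact boundary

Equation (7) shows that the state (8) is a ground state for $q\le q_P$. For $q<q_P$, any ground state has $B=0$ and makes the integrand vanish. Therefore

$$\psi_m=a_me^{ikx}u_R+b_me^{-ikx}u_L,\qquad m=\pm1 .$$

Suppose $k>0$. Since $u_R^\dagger u_L=t>0$, the oscillating parts of $n=\bar n$ and $f_z=0$ require

$$\sum_ma_m^*b_m=\sum_mm\,a_m^*b_m=0 .$$

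Each component therefore occupies one well. The constant parts give each component the density $\bar n/2$, and $S_z=0$ forces opposite wells. If $k=0$, the conditions $n=\bar n$ and $f_z=0$ give Eq. (8) directly.

To show that $q_P$ is sharp, introduce the antiunitary map $TB=\sigma_xB^*$, which commutes with $K_{-w}$. For $\theta_\pm=0$ the state (8) has $\psi_{-1}=T\psi_{+1}$. For $\mu=0,x,y$ we have $\sigma_x\sigma_\mu^T\sigma_x=\sigma_\mu$. Adding any $m=0$ field $B$ therefore produces

$$\psi^\dagger\sigma_\mu(F_x+iF_y)\psi=\sqrt2\big(\psi_{+1}^\dagger\sigma_\mu B+B^\dagger\sigma_\mu\psi_{-1}\big)=\sqrt2\,\psi_{+1}^\dagger\sigma_\mu(B+TB). \tag{S1}$$

The kernel of $K_{-w}$ contains a function with $TB=-B$. Indeed, for any zero mode $B_0$ we can take $B_0-TB_0$, or $iB_0$ if this difference vanishes.

Transfer a small fraction $\delta$ of the atoms from the state (8) into this function. By Eq. (S1), $\mathbf f$, $\mathbf M_x$ and $\mathbf M_y$ remain zero. The two operator terms in Eq. (7) also remain zero, and the other squares are $O(\delta^2)$. Thus

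$$E/N-e_P=-(q-q_P)\delta+O(\delta^2),$$

which is negative for $q>q_P$ and small $\delta$. Large boxes fit the two wave vectors with an energy error that tends to zero. This proves (i).

### Easy-axis and intermediate phases at arbitrary coupling

If $A=0$, then $W=g(6n^2+S_x^2+S_y^2)$. The easy-axis states are therefore the only minimizers in this class.

For a general state, $|\mathbf S|\ge|B|^2-|A|^2=n-2|A|^2$. Using $x^2\ge2\bar nx-\bar n^2$ for $x=n$ and for $x=|\mathbf S|$ gives

$$W\ge g(5n^2+|\mathbf S|^2)\ge g\big(12\bar nn-6\bar n^2-4\bar n|A|^2\big).$$

The single-particle energy is at least $(q-q_c)N_A$. Hence

$$E\ge6\lambda N+(q-q_c-4\lambda)N_A,$$

which proves $q_A\le q_c+4\lambda$. The lower bound on $q_A$ is derived after Eq. (S6).

Inserting an easy-axis state into Eq. (7) shows that $e_P=6\lambda$ at

$$q_\times=q_P+|\varepsilon(w)|+\bar n(g_z+g_xt^2).$$

Since $q_\times>q_P$, result (i) gives $e(q_\times)<6\lambda$. The function $e(q)$ is nondecreasing and concave, and hence continuous, so $q_A>q_\times$.

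Now let $q_P<q<q_A$, so that $e<e_P$ and $e<6\lambda$. Equation (7), and the definition of $q_A$, give for a ground state

$$\frac{N_B}N\ge\frac{e_P-e}{q-q_P}>0,\qquad \frac{N_A}N\ge\frac{6\lambda-e}{q_A-q}>0 .$$

Finally, consider a patchwork of macroscopic domains. Easy-plane domains contribute nonnegatively to the right side of Eq. (7). An easy-axis domain of density $n$ contributes, per unit area, at least

$$g_n(n-\bar n)^2+g_zn^2-(q-q_P)n .$$

This is nonnegative for all $n$ when $0<q-q_P\le2\bar n(\sqrt{6gg_n}-g_n)$. The interval is nonempty because $6g>g_n$. Within it a patchwork has $E/N\ge e_P>e$.

### Reduction of the energy at weak coupling

In this section and the next, $t,s,k,u_{R,L}$ take their $\eta=0$ values. Rescale the field so that $\bar n=1$, and write $W=\lambda W_0$ and $B=(e^{ix/2}\beta_1,e^{-ix/2}\beta_2)$. Then

$$E=\int\big[A^\dagger K_\Omega A+|\nabla\beta|^2+\lambda(W_0+\nu|A|^2)\big].$$

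Choose small disjoint momentum discs around the minima $k_j$ of $K_\Omega$. There are two minima, $j=R,L$, for $\Omega<1/2$ and one for $\Omega>1/2$. Let

$$a=\sum_je^{ik_jx}u_j\zeta_j$$

be the orthogonal projection of $A$ onto functions with momentum in disc $j$ and orbital spinor $u_j$. Each $\zeta_j$ has two spin components. Put $b=A-a$ and $\alpha=(\zeta,\beta)$.

For $\Omega\neq1/2$ the minima have nonzero curvature, and the upper band is gapped. Thus

$$\int\big(A^\dagger K_\Omega A+|\nabla\beta|^2\big)\ge C^{-1}\int\big(|\nabla\alpha|^2+|b|^2\big). \tag{S2}$$

Constants $C$ may change from line to line, but never depend on $\lambda$ or on the box.

Introduce the cutoff $\chi=\min(1,R/|\alpha|^2)$, with $R$ a large fixed number. The quartic $W_0$ is nonnegative and even in $A$, so

$$W_0(a+b,B)\ge W_0(a,B)-C|\alpha|^2\big(|\zeta||b|+|b|^2\big).$$

For $|b|\le|\alpha|$ this follows from the mean value theorem. For $|b|>|\alpha|$ it follows from $W_0\ge0$. Multiplying by $\chi\le1$ gives

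$$W_0(A,B)\ge\chi W_0(a,B)-CR\big(|\zeta||b|+|b|^2\big). \tag{S3}$$

Now expand

$$W_0(a,B)=\overline W(\alpha)+\sum_{\kappa\ne0}e^{i\kappa x}P_\kappa(\alpha).$$

The sum is finite, and $\overline W$ is the spatial average at constant $\alpha$. Terms containing only $B$ do not oscillate, so every $P_\kappa$ is at least quadratic in $\zeta$. Consequently $|\partial_x(\chi P_\kappa)|\le CR|\zeta||\nabla\alpha|$, and integration by parts gives

$$\Big|\int\chi\,e^{i\kappa x}P_\kappa\Big|\le CR\int|\zeta||\nabla\alpha|. \tag{S4}$$

We absorb the errors in Eqs. (S3) and (S4) into half of Eq. (S2) by Young's inequality. We also subtract $\lambda\mu\int(n-1)=0$. For bounded $\nu,\mu$ and small $\lambda$, this yields

$$E\ge\lambda\int\Big[\chi\overline W+(\nu-C\lambda)|\zeta|^2-\mu|\alpha|^2+\mu\Big]+C^{-1}\int\big(|\nabla\alpha|^2+|b|^2\big). \tag{S5}$$

The cutoff does not change the minimum of the bracket. Indeed $\overline W\ge5|\alpha|^4$, so for $5R>|\mu|+|\nu|+2$ the bracket exceeds its value at $\alpha=0$ wherever $\chi<1$.

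Conversely, a constant $\alpha$ with $|\alpha|=1$ is a trial state of energy $\lambda(\overline W+\nu|\zeta|^2)$ per particle, at any coupling.

### Minimization of the reduced energy

Define

$$n_A=|\zeta|^2,\quad n_B=|\beta|^2,\quad D=|\zeta_R|^2-|\zeta_L|^2,\quad z_B=|\beta_1|^2-|\beta_2|^2,\quad y_B=2|\beta_1\beta_2|,$$

with $D=0$ for a single well. The average $\overline W$ has four parts.

1. The terms containing only $B$ give $6n_B^2+y_B^2$.

2. By Eq. (5) and Jensen's inequality, the terms containing only $A$ give at least $[7-(2-r)s^2]n_A^2+(1-r)s^2D^2$.

3. Let $e_l$ be the orbital basis vectors. Since $\sum_\mu G_\mu|u^\dagger\sigma_\mu e_{1,2}|^2=5\pm u^\dagger\sigma_zu$, the mixed terms that conserve $N_B$ give $2(1+r)(5n_An_B+sDz_B)$.

4. The pair-exchange term is $4r\,{\rm Re}\sum_\mu G_\mu(B^\dagger\sigma_\mu\psi_{+1})(B^\dagger\sigma_\mu\psi_{-1})$. Since $\sum_\mu G_\mu(e_1^\dagger\sigma_\mu u_R)(e_2^\dagger\sigma_\mu u_L)=4$, its average is $32r\,{\rm Re}(\beta_1^*\beta_2^*\Pi)$. Here $\Pi=\zeta_{R,+1}\zeta_{L,-1}+\zeta_{L,+1}\zeta_{R,-1}$, or $\Pi=\zeta_{+1}\zeta_{-1}$ for a single well. In both cases $|\Pi|\le n_A/2$.

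Together these give

$$\overline W\ge[7-(2-r)s^2]n_A^2+(1-r)s^2D^2+6n_B^2+y_B^2+2(1+r)(5n_An_B+sDz_B)-8ry_Bn_A. \tag{S6}$$

Equality holds when $y_B=0$ and $A$ is an unmagnetized state in one well. Choose $z_B=n_B=1-n_A$ and put $A$ in the left well. The energy per particle is then $\lambda[6+(\nu-\nu_A)n_A+O(n_A^2)]$. This proves $q_A\ge q_c+\lambda\nu_A$ at any coupling and completes (ii).

For the converse, take $\mu=12$, use $Dz_B\ge-n_An_B$, and put $\delta=n_B-1$. Equation (S6) gives

$$\begin{aligned}\overline W+\nu n_A-12|\alpha|^2+6\ge{}&(\nu-\nu_A)n_A+(y_B-4rn_A)^2+6\delta^2\\&+2(1+r)(5-s)n_A\delta+[7-(2-r)s^2-16r^2]n_A^2 .\end{aligned}$$

The quadratic form in $(n_A,\delta)$ is positive definite if

$$6[7-(2-r)s^2-16r^2]-(1+r)^2(5-s)^2>0 .$$

This expression is concave in $s$. It equals $17-50r-121r^2$ at $s=0$ and $14-26r-112r^2$ at $s=1$. Both values are positive for $r\le1/5$.

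Equation (S5) now gives $E\ge6\lambda N$ for $\nu\ge\nu_A+C\lambda$. This proves (iii).

For $\Omega>1/2$ we have $s=0$. An unmagnetized $\zeta$, with the phase of $\beta_1\beta_2$ chosen so that $\beta_1^*\beta_2^*\Pi\le0$, saturates Eq. (S6). It remains to minimize

$$7n_A^2+6n_B^2+y_B^2+10(1+r)n_An_B-8ry_Bn_A+\nu n_A$$

on the convex set $n_A\ge0$, $0\le y_B\le n_B$, with $n_A+n_B=1$. The quadratic part is positive definite for $r\le1/5$. The minimizer is therefore unique, and a Lagrange multiplier $\mu$ makes it the minimizer without the last constraint.

With this $\mu$, Eq. (S5) matches the trial energy up to $O(\lambda^2)$ per particle. It follows that in a ground state $(n_A,n_B,y_B)$ approaches the minimizer outside a vanishing fraction of the area, and that $N_A/N\to\xi$.

Minimizing over $y_B$ gives $y_B=\min(4r\xi,1-\xi)$, and differentiating in $\xi$ gives Eq. (12). The orbital imbalance $z_B=\pm\sqrt{n_B^2-y_B^2}$ is nonzero on the first branch only, away from its endpoint.

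For the nematic wave, note that $Q_{xz}+iQ_{yz}\propto\psi_{+1}^\dagger B-B^\dagger\psi_{-1}$. Choosing $\zeta_{\pm1}$ real and equal, this is proportional to ${\rm Im}[(\beta_1-\beta_2^*)e^{ix/2}]$. It is nonzero because $\beta_1\beta_2<0$, and its period is $2\lambda_T$.

### Bogoliubov spectrum of the easy-plane phases

Up to a constant, the right side of Eq. (7) is the grand potential at chemical potential $q+\varepsilon(\Omega-w)+2g_n\bar n$. We obtain its quadratic form by linearizing inside each square.

With $u=u_R$, write

$$\psi_{+1}=e^{ikx}\big(\sqrt{\bar n/2}\,u+a\big),\qquad \psi_{-1}=T\Big[e^{ikx}\big(\sqrt{\bar n/2}\,u+b\big)\Big],\qquad X,Y=\frac{a\pm b}{\sqrt2}.$$

Use the real orbital basis $(u,v)$ in which $u^\dagger\sigma_xv=s$ and $u^\dagger\sigma_zv=-t$. In this basis $K_{\Omega-w}(k\hat{\mathbf x}+\mathbf p)=\Lambda+p_xJ$, and it acts on $X$ and $Y$ separately.

Split $X=X'+iX''$ and $Y=Y'+iY''$ into real fields. To first order,

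$$(\delta n,\ \delta S_x,\ \delta S_y)=2\sqrt{\bar n}\,\big(X'_u,\ tX'_u+sX'_v,\ X''_v\big),$$

$$(f_z,\ M_{x,z},\ S_z,\ M_{y,z})=2\sqrt{\bar n}\,\big(Y'_u,\ tY'_u+sY'_v,\ sY'_u-tY'_v,\ Y''_v\big),$$

where $M_{j,z}$ is the $z$ component of $\mathbf M_j$.

The right factor in Eq. (13) is thus the Hessian in the variables $\mathbf x=(X',iX'')$. The left factor is the Hessian in $\mathbf y=(iY'',Y')$. The equations of motion are $i\partial_\tau Y=\delta E/\delta X^*$ and $i\partial_\tau X=\delta E/\delta Y^*$. They state that $\omega\mathbf y$ is the right factor applied to $\mathbf x$, and that $\omega\mathbf x$ is the left factor applied to $\mathbf y$. This gives Eq. (13).

Both factors are positive semidefinite. A null vector must satisfy the linearized conditions of the uniqueness proof, and these leave only shifts of $\theta_\pm$. The factors are therefore singular only at $\mathbf p=0$, where their product has exactly two zero eigenvalues.

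On these two branches at small $p$, the phases $X''_u,Y''_u$ are $O(1)$, the fields $X',Y'$ are $O(p)$, and $X''_v,Y''_v$ are $O(p^2)$. To leading order, $X'_v$ and $Y'_v$ can be eliminated statically. The squared phonon energies are then the eigenvalues of

$$\begin{pmatrix}p^2-p_x^2t^2/d_3&-p_xtV_3^{uv}/d_3\\-p_xtV_3^{uv}/d_3&\kappa_3\end{pmatrix}\begin{pmatrix}\kappa_1&-p_xtV_1^{uv}/d_1\\-p_xtV_1^{uv}/d_1&p^2-p_x^2t^2/d_1\end{pmatrix},$$

where $d_i=\Delta+V_i^{vv}$ and $\kappa_i=V_i^{uu}-(V_i^{uv})^2/d_i$.

For $t=1$ both matrices are diagonal and give Eq. (15). In the spiral, the nematic stiffness along $x$ is proportional to

$$1-\frac{t^2}{d_1}=\frac{s^2(1+\eta)}{1+\eta s^2},$$

so it also vanishes as $\Omega\to\Omega_c$ from below.

For the $m=0$ sector, split $B=B_e+B_o$ with $TB_e=B_e$ and $TB_o=-B_o$. By Eq. (S1), the quadratic energy is

$$\int\Big[B^\dagger LB+4g'\bar n\,B_e^\dagger\big(6uu^\dagger+\sigma_xuu^\dagger\sigma_x+\sigma_yuu^\dagger\sigma_y\big)B_e\Big].$$

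The matrix in parentheses equals $4+3t\sigma_x+2s\sigma_z$. Its last term drops out because $B_e^\dagger\sigma_zB_e=0$. The equations of motion are therefore

$$i\partial_\tau B_e=LB_o,\qquad i\partial_\tau B_o=\big[L+4g'\bar n(4+3t\sigma_x)\big]B_e,$$

which give Eq. (14).

The second operator stays positive definite at $q=q_P$, while the lowest eigenvalue of $L$ is $q_P-q$. This gives the square-root closing of the gap at the minima of $K_{-w}$.

### Energy of the double-period density wave

In the state of Ref. [9], both spin components are proportional to $e^{ik_0x}u_R+e^{-ik_0x}u_L$, with the noninteracting wave vector $k_0=s_0/2$ and spinors. Then $\mathbf f=\mathbf M_j=0$, $S_z=0$, and

$$n=\bar n(1+t_0\cos2k_0x),\qquad S_x=\bar n(t_0+\cos2k_0x),\qquad S_y^2=\bar n^2s_0^2\sin^22k_0x .$$

Its interaction energy per particle is $7g\bar n(1+t_0^2/2)$. A spiral built from the same two modes has the same single-particle energy, and its interaction energy is $\bar n(g_n+g_xt_0^2)$. The difference is Eq. (17).

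---

## References

[1] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).

[2] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[3] Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).

[4] S. S. Natu, X. Li, and W. S. Cole, Phys. Rev. A **91**, 023608 (2015).

[5] K. Sun, C. Qu, Y. Xu, Y. Zhang, and C. Zhang, Phys. Rev. A **93**, 023615 (2016).

[6] G. I. Martone, F. V. Pepe, P. Facchi, S. Pascazio, and S. Stringari, Phys. Rev. Lett. **117**, 125301 (2016).

[7] X.-W. Luo, K. Sun, and C. Zhang, *Spin-tensor–momentum-coupled Bose-Einstein condensates*, arXiv:1705.03920.

[8] L. Chen, Y. Zhang, and H. Pu, *Spin-nematic vortex states in cold atoms*, arXiv:2005.08498.

[9] D. Lao, C. Raman, and C. A. R. Sá de Melo, *Nematic-orbit coupling and nematic density waves in spin-1 condensates*, arXiv:1904.01635.

[10] J. Li *et al.*, *Spin-orbit coupling and spin textures in optical superlattices*, arXiv:1606.03514.

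[11] L. Chen, C. Zhu, Y. Zhang, and H. Pu, *Spin exchange-induced spin-orbit coupling in a superfluid mixture*, arXiv:1803.03387.

[12] G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **86**, 063621 (2012).
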